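\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\sat}{sat*}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\title{Antichain saturation beyond the Boolean lattice via a general skipless covering theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a poset $L$ is $k$-antichain saturated if it is maximal subject to having no antichain of size $k$. Let $\sat(L,k)$ be the least size of such a subset. We give a formula for the sizes of all saturated subsets, for every $k$, in a class of lattices that contains all geometric lattices, face lattices of polytopes and products of chains. From it we obtain the exact value of $\sat([t]^n,k)$ for all $t$ and $k$ once $n$ is at least about $2\log_t k$, and exact values in subspace lattices for infinitely many $k$. For hypergrids with $t\ge 3$, only the order of magnitude in $n$ was known.

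The main tool is that, in every lattice of the class, any $m$ chains can be covered by $m$ disjoint skipless chains. This answers a question of Bastide, Groenland, Jacob and Johnston, and gives short proofs of their theorems for the Boolean lattice.
\end{abstract}

\section{Introduction}
Dilworth's theorem \cite{Dil50} says that a poset of width $m$ is a union of $m$ chains. In a graded poset one would often like these chains to be \emph{skipless}, meaning that consecutive elements lie in consecutive layers. For the Boolean lattice, Lehman and Ron \cite{LR01} showed that if $m$ sets of one size are matched by inclusion to $m$ sets of a larger size, then the two families are joined by $m$ disjoint skipless chains. Duffus, Howard and Leader \cite{DHL19} found skipless Dilworth partitions of convex families. Both results are contained in the following theorem.

\begin{theorem}[Bastide, Groenland, Jacob and Johnston \cite{BGJJ24}]\label{thm:bgjj}
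Every union of $m$ chains in $2^{[n]}$ can be covered by $m$ disjoint skipless chains.
\end{theorem}

Logan and Shahriari \cite{LS04} had extended the Lehman--Ron theorem to a class of posets that includes geometric lattices. It was asked in \cite{BGJJ24} whether Theorem~\ref{thm:bgjj} also holds in other posets, and whether this could be used to find their antichain saturation numbers. We answer both questions.

Write $u\lessdot v$ if $v$ covers $u$. Call a finite graded lattice \emph{flexible} if, whenever $u\lessdot v$,
\begin{itemize}
\item at most one $w\gtrdot v$ has $[u,w]=\{u,v,w\}$, and
\item at most one $w\lessdot u$ has $[w,v]=\{w,u,v\}$.
\end{itemize}
Geometric lattices and face lattices of polytopes have no three-element intervals, so they are flexible. Chains are flexible. So is any product of flexible lattices, because along a three-element interval of a product only one coordinate changes.

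\begin{theorem}\label{thm:cover}
Every subset of width at most $m$ in a flexible lattice can be covered by at most $m$ disjoint skipless chains.
\end{theorem}

The words `at most one' in the definition cannot be replaced by `at most two', even for distributive lattices. To see this, glue the top of one copy of $2^{[2]}$ to the bottom of another. The four elements adjacent to the gluing point have width two, but two skipless chains covering them must both use that point.

We now turn to saturation. A set $\F\subseteq L$ is \emph{$k$-antichain saturated} if it has width less than $k$ and is maximal with this property. We write $\sat(L,k)$ for the minimum size of such a set. In the Boolean lattice this parameter was introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{FKK17}. It was computed for small $k$ in \cite{FKK17,DI22}, and for all $k$ and large $n$ in \cite{BGJJ24}. Poset saturation in two-dimensional grids was studied by Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV22}. More recently, \c{C}i\c{c}eksiz, Falgas-Ravry, Lato and Sharifzadeh \cite{CFLS26} considered the hypergrid $[t]^n$ and proved that $\sat([t]^n,k)=\Theta(n)$ for fixed $t$ and $k$.

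Our main result says that the size of a saturated set is determined by two antichains, one at each end. Let $L$ have rank function $\rho$ and rank $N$. For an antichain $\A$, let $D(\A)$ and $U(\A)$ be the down-set and the up-set that it generates, and put
\[
\delta(\A)=\sum_{a\in\A}(\rho(a)+1)-|D(\A)|,\qquad
\delta^*(\A)=\sum_{a\in\A}(N-\rho(a)+1)-|U(\A)|.
\]
A pair of antichains $\A=\{a_1,\dots,a_m\}$ and $\B=\{b_1,\dots,b_m\}$ of size $m$ is \emph{$m$-admissible} if $D(\A)$ and $U(\B)$ both have width $m$ and, for some labelling, $a_i\le b_i$ for every $i$.

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $L$ be a flexible lattice of rank $N$ and width at least $k-1$. The sizes of the $k$-antichain saturated subsets of $L$ are exactly the numbers
\[
(k-1)(N+1)-\delta(\A)-\delta^*(\B),
\]
where $(\A,\B)$ ranges over the $(k-1)$-admissible pairs. Both $\delta(\A)$ and $\delta^*(\B)$ are non-negative for every such pair.
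\end{theorem}

In the hypergrid we can solve the resulting optimisation problem. Identify $[t]^n$ with $\{0,\dots,t-1\}^n$. Let $\partial_j(y)$ be the smallest size of the shadow of $y$ points of rank $j$ in a hypergrid of side $t$ and any dimension. It is given by the Clements--Lindstr\"om theorem (see Section~\ref{sec:shadows}). Put $c_j=k-1$ for $j\ge kt$, and for $1\le j\le kt$ put
\begin{equation}\label{eq:c}
c_{j-1}=\min_{0\le y\le c_j}\bigl(c_j-y+\partial_j(y)\bigr).
\end{equation}
Let $\ell$ be the least positive integer for which layer $\floor{\ell(t-1)/2}$ of $[t]^\ell$ has at least $k-1$ points.

\begin{theorem}\label{thm:grid}
Let $t,k\ge2$ and $n\ge\ell$. Then
\[
\sat([t]^n,k)\ge (k-1)\bigl(n(t-1)+1\bigr)-2\sum_{j\ge0}(k-1-c_j),
\]
with equality whenever $n\ge 2\ell$.
\end{theorem}

For $t=2$ this is the formula of \cite{BGJJ24}. The correction term is easy to describe when one of $t$ and $k$ is large compared with the other.

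\begin{corollary}\label{cor:grid}
\begin{enumerate}
\item[(i)] If $t\ge2$ is fixed, $k\to\infty$ and $n\ge2\ell$, then
\[
\sat([t]^n,k)=(k-1)\bigl(n(t-1)+1\bigr)-(1+o(1))(t-1)\,k\log_t k.
\]
\item[(ii)] If $t,k,n\ge2$ and $t\ge k-1$, then
\[
\sat([t]^n,k)=(k-1)\bigl(n(t-1)-k+3\bigr).
\]
\end{enumerate}
\end{corollary}

Let $V_n$ be the lattice of subspaces of $\mathbb{F}_q^n$, and write $\gauss{x}{j}$ for the Gaussian binomial coefficient.

\begin{corollary}\label{cor:sub}
Let $r\ge2$, $k-1=\gauss{r}{\floor{r/2}}$ and $n\ge 2r$. Then
\[
\sat(V_n,k)=(k-1)(n+1)-2\sum_{j=0}^{\floor{r/2}}\left(k-1-\gauss{r}{j}\right).
\]
\end{corollary}

There is also an estimate that holds uniformly over all geometric lattices and face lattices. It applies, for example, to the lattice of set partitions.

\begin{corollary}\label{cor:geom}
Let $k\ge 2$, and let $L$ be a finite graded lattice of rank $N$ and width at least $k-1$ with no three-element interval. Let $\lambda$ be the largest integer with $\binom{\lambda}{\floor{\lambda/2}}\le k-1$. Then
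\[
(k-1)(N+1-2\lambda)\le\sat(L,k)\le(k-1)(N+1).
\]
\end{corollary}

Let us deduce this from Theorem~\ref{thm:main} straight away. We claim that an interval $[x,y]$ of length $r$ has at least $\binom ri$ elements of rank $\rho(x)+i$. For $r\ge1$, take $c\lessdot y$ in the interval, and a minimal element $p$ of the interval with $p\not\le c$. If $\rho(p)\ge\rho(x)+2$, then $p$ is the join of two elements of $[x,p]$ that it covers. Both of these lie below $c$, which is impossible. So $[x,c]$ and $[p,y]$ are disjoint intervals of length $r-1$, and the claim follows by induction. Now if $D(\A)$ has width $k-1$, the claim gives $\rho(a)\le\lambda$ for all $a\in\A$, and so $\delta(\A)\le(k-1)\lambda$. The same argument bounds $\delta^*(\B)$, and the corollary follows.

\medskip
All of these results concern antichains. They do not settle the central problem on induced poset saturation, namely whether some poset has a superlinear saturation number in the Boolean lattice \cite{BGIJ25,IJ26}. We return to that problem at the end.

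Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}. Section~\ref{sec:lower} proves Theorem~\ref{thm:main} and the lower bounds, and Section~\ref{sec:upper} gives the matching constructions. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
The \emph{layer} $L_j$ of a graded lattice $L$ is its set of elements of rank $j$. The \emph{shadow} $\partial Y$ of $Y\subseteq L_j$ is the set of elements covered by some element of $Y$. A single element counts as a skipless chain. Throughout Sections~\ref{sec:lower} and~\ref{sec:upper} we write $m=k-1$.

We use the theorems of Dilworth, Hall and K\H{o}nig freely. We also use two standard facts (see \cite{Eng97}). First, the middle layer of a subspace lattice is an antichain of maximum size. Second, for fixed $t$ the middle layer of $[t]^\ell$ has $\Theta(t^\ell/\sqrt\ell)$ points.

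\subsection{Shadows}\label{sec:shadows}
Let $G$ be the set of finitely supported sequences with entries in $\{0,\dots,t-1\}$, ordered coordinatewise. Each $[t]^n$ is a down-set of $G$. List the points $x$ of each layer of $G$ in increasing order of $\sum_i x_it^{i-1}$. Then each layer of $[t]^n$ is an initial segment of the corresponding layer of $G$.

\begin{theorem}[Clements--Lindstr\"om \cite{CL69}]\label{thm:CL}
Let $j\ge1$, let $Y\subseteq G_j$ be finite, and let $I$ be the initial segment of $G_j$ of size $|Y|$. Then $\partial I$ is an initial segment of $G_{j-1}$, and $|\partial I|\le|\partial Y|$.
\end{theorem}

So $\partial_j(y)$ is the size of the shadow of the first $y$ points of $G_j$. For $j\ge kt$, every point of $G_j$ covers at least $k$ points. Hence \eqref{eq:c} holds for these $j$ as well, and $y=0$ is then the only minimiser. Taking $y=0$ and $y=c_j$ in \eqref{eq:c} gives
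\begin{equation}\label{eq:cbound}
c_{j-1}\le c_j\qquad\text{and}\qquad c_{j-1}\le\partial_j(c_j).
\end{equation}
Every $c_j$ is positive, so $c_0=1$.

\begin{theorem}[Chowdhury--Patk\'os \cite{CP10}]\label{thm:CP}
Let $Y$ be a family of $j$-dimensional subspaces of $\mathbb{F}_q^n$, where $j\ge1$. If $|Y|=\gauss xj$ for a real number $x\ge j$, then $|\partial Y|\ge\gauss x{j-1}$.
\end{theorem}

\section{Skipless covers in flexible lattices}\label{sec:cover}
The only place where we use flexibility is the following lemma about three consecutive layers. The comparison of degrees in its proof goes back to Lehman and Ron \cite{LR01}, and it was observed in \cite{BGJJ24} that a suitable three-layer statement should be enough to extend Theorem~\ref{thm:bgjj}.

\begin{lemma}\label{lem:three}
Let $L$ be flexible. Suppose that $S\subseteq L_{j-1}$, $C\subseteq L_j$ and $T\subseteq L_{j+1}$ satisfy the following conditions.
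\begin{enumerate}
\item[(a)] If $u<v<w$ with $u\in S$ and $w\in T$, then $v\in C$.
\item[(b)] Every element of $S\cup T$ is comparable with some element of $C$.
\item[(c)] There are injections $\sigma\colon C\to S$ and $\tau\colon C\to T$ with $\sigma(v)<v<\tau(v)$ for all $v\in C$.
\end{enumerate}
Then $|S|=|C|=|T|$.
\end{lemma}

\begin{proof}
Consider the Hasse diagram of $L$ restricted to $S\cup C\cup T$. Let $d^+(x)$ be the number of upper neighbours of $x$ in it. Let $e(S,C)$ and $e(C,T)$ count the edges between the indicated sets.

Suppose that $u\in S$, $v\in C$ and $u\lessdot v$. For all but at most one of the elements $w\in T$ above $v$, there is some $v_w\ne v$ with $u<v_w<w$. By (a), $v_w\in C$. Since $w=v\vee v_w$, different choices of $w$ give different elements $v_w$. Counting $v$ as well, we get $d^+(u)\ge d^+(v)$. Therefore
\[
e(S,C)=\sum_{u\in S}d^+(u)\ge\sum_{v\in C}d^+(\sigma(v))\ge\sum_{v\in C}d^+(v)=e(C,T).
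\]
The dual argument gives $e(C,T)\ge e(S,C)$, so equality holds throughout. By (b), $d^+(u)\ge1$ for all $u\in S$, and so $\sigma$ is onto. Dually, $\tau$ is onto.
\end{proof}

To pass from three layers to the whole lattice, we adapt Fulkerson's deduction of Dilworth's theorem from K\H{o}nig's theorem \cite{Ful56}. Minimum cuts were used earlier for the Lehman--Ron theorem, both in \cite{LR01} and by Chakrabarty and Seshadhri \cite{CS24}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\F\subseteq L$ have width at most $m$. Form a bipartite graph on two copies $L'$ and $L''$ of $L$. It has an edge $x'y''$ whenever $x\lessdot y$, and an edge $x'x''$ whenever $x\notin\F$. Let $M$ be a maximum matching.

Regard each edge $x'y''$ of $M$ as an arc from $x$ to $y$. The resulting digraph on $L$ has all in-degrees and out-degrees at most one, and its only cycles are loops. Its components are therefore loops and skipless chains. There are exactly $|L|-|M|$ chains, and they cover $\F$ because no element of $\F$ has a loop. It remains to find an antichain of size $|L|-|M|$ in $\F$.

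Call a pair $(P,Q)$ of subsets of $L$ a \emph{cover} if $L\setminus\F\subseteq P\cup Q$ and, whenever $x\lessdot y$, we have $x\in P$ or $y\in Q$. By K\H{o}nig's theorem, the minimum of $|P|+|Q|$ over all covers is $|M|$. Among the covers attaining this minimum, choose one with $|P|$ as small as possible.

\begin{claim}\label{cl:disjoint}
$P\cap Q=\emptyset$.
\end{claim}

\begin{proof}
Suppose that $C=P\cap Q\cap L_j$ is non-empty for some $j$. For non-empty $B\subseteq C$, put
\begin{align*}
S(B)&=\{u\notin P: u\lessdot v\text{ for some }v\in B\},\\
T(B)&=\{w\notin Q: v\lessdot w\text{ for some }v\in B\}.
\end{align*}
Both $(P\cup S(B),\,Q\setminus B)$ and $(P\setminus B,\,Q\cup T(B))$ are covers. By the choice of $(P,Q)$, we have $|S(B)|\ge|B|$ and $|T(B)|>|B|$.

Let $S=S(C)$ and $T=T(C)$. Condition (c) of Lemma~\ref{lem:three} follows from Hall's theorem, and (b) holds by definition. If $u\lessdot v\lessdot w$ with $u\in S$ and $w\in T$, then $v\in Q$ because $u\notin P$, and $v\in P$ because $w\notin Q$. This gives (a). The lemma now says that $|T(C)|=|C|$, a contradiction.
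\end{proof}

Let $W=L\setminus(P\cup Q)$. Then $W\subseteq\F$, and $|W|=|L|-|M|$ by Claim~\ref{cl:disjoint}. Suppose that $x<y$ both lie in $W$, and take a chain $x=x_0\lessdot x_1\lessdot\dots\lessdot x_r=y$. If $x_i\notin P$ with $i<r$, then $x_{i+1}\in Q$, and so $x_{i+1}\notin P$ by the claim. Starting from $x_0\notin P$, we reach $y\in Q$, which is false. Hence $W$ is an antichain.
\end{proof}

\section{Lower bounds for saturated sets}\label{sec:lower}
\subsection{The size of a saturated set}
We begin by explaining what $\delta$ measures.

\begin{lemma}\label{lem:bottoms}
Let $\F$ be the disjoint union of $m$ skipless chains, with least elements $z_1,\dots,z_m$. If $\A$ is an antichain of size $m$ with $D(\A)\subseteq\F$, then $\delta(\A)=\sum_i\rho(z_i)$.
\end{lemma}

\begin{proof}
The $i$th chain contains exactly one element $a_i$ of $\A$. An element strictly above $a_i$ cannot lie in $D(\A)$, since $\A$ is an antichain. So $D(\A)$ meets the $i$th chain exactly in the part from $z_i$ to $a_i$. This part has $\rho(a_i)-\rho(z_i)+1$ elements, and summing over $i$ gives the result.
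\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F$ be $k$-antichain saturated. Every $x\notin\F$ is incomparable with all elements of some antichain of size $m$ in $\F$. In particular $\F$ has width exactly $m$; this also holds if $\F=L$, by our assumption on $L$. By Theorem~\ref{thm:cover} and maximality, $\F$ is the disjoint union of $m$ skipless chains $C^1,\dots,C^m$. Let $C^i$ run from $z_i$ to $z_i'$.

Suppose that $\A$ and $\B$ are antichains of size $m$ with $D(\A)\cup U(\B)\subseteq\F$. By Lemma~\ref{lem:bottoms} and its dual, $\delta(\A)$ and $\delta^*(\B)$ are non-negative and
\begin{equation}\label{eq:size}
|\F|=\sum_{i=1}^m\bigl(\rho(z_i')-\rho(z_i)+1\bigr)=m(N+1)-\delta(\A)-\delta^*(\B).
\end{equation}

We first show that $\F$ has an admissible pair of this kind, using the lowest and highest maximum antichains of Dilworth \cite{Dil60}. Let $a_i$ and $b_i$ be the least and greatest elements of $C^i$ that belong to some antichain of size $m$ in $\F$. Let $\A=\{a_1,\dots,a_m\}$ and $\B=\{b_1,\dots,b_m\}$. Every antichain of size $m$ in $\F$ meets each $C^j$ in an element that is at least $a_j$. So if $a_i<a_j$, then no such antichain contains $a_i$, contrary to its definition. Hence $\A$ is an antichain. For the same reason, any $x\le a_j$ is comparable with an element of every such antichain, and so $x\in\F$. Thus $D(\A)\subseteq\F$, and $D(\A)$ has width $m$. The dual statements hold for $\B$, and $a_i\le b_i$ for all $i$. So $(\A,\B)$ is $m$-admissible and \eqref{eq:size} applies.

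Conversely, let $(\A,\B)$ be $m$-admissible. By Dilworth's theorem, $D(\A)$ splits into $m$ chains, whose greatest elements must be $a_1,\dots,a_m$. Similarly, $U(\B)$ splits into $m$ chains with least elements $b_1,\dots,b_m$. Joining the chain of $a_i$ to the chain of $b_i$ shows that $D(\A)\cup U(\B)$ has width $m$. It therefore extends to a $k$-antichain saturated set, whose size is given by \eqref{eq:size}.
\end{proof}

\subsection{Bounding $\delta$ by shadows}
Let $\A$ be an antichain of size $m$. Put $D_j=D(\A)\cap L_j$ and
\[
f_j=|D_j|+|\{a\in\A:\rho(a)<j\}|.
\]
Then $f_j=m$ for large $j$. The set $D_{j-1}$ is the disjoint union of $\partial D_j$ and $\A\cap L_{j-1}$. From this and the definition of $\delta$ we obtain
\begin{equation}\label{eq:f}
f_{j-1}=f_j-|D_j|+|\partial D_j|\qquad\text{and}\qquad\delta(\A)=\sum_{j\ge0}(m-f_j).
\end{equation}

\begin{lemma}\label{lem:shadow}
Let $s_0,s_1,\dots$ be non-negative integers with $s_j=m$ for all large $j$. Suppose that
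\[
|Y|-|\partial Y|\le s_j-s_{j-1}
\]
whenever $j\ge1$, $Y\subseteq L_j$ and $|Y|\le s_j$. Then $\delta(\A)\le\sum_{j\ge0}(m-s_j)$ for every antichain $\A$ of size $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:f}, it is enough to show that $f_j\ge s_j$ for all $j$. This holds for large $j$, so assume that $f_j\ge s_j$ for some $j\ge1$. If $|D_j|\le s_j$, then \eqref{eq:f} gives $f_{j-1}\ge s_{j-1}$ directly. Otherwise, take $Y\subseteq D_j$ of size $s_j$. Then $f_{j-1}\ge|\partial D_j|\ge|\partial Y|\ge s_{j-1}$.
\end{proof}

In the hypergrid, the numbers $s_j=c_j$ satisfy the hypothesis of Lemma~\ref{lem:shadow} by \eqref{eq:c}. Write
\[
\Delta=\sum_{j\ge0}(m-c_j).
\]
Then $\delta(\A)\le\Delta$ for every antichain of size $m$, and $\delta^*(\B)\le\Delta$ because the hypergrid is self-dual. Together with Theorem~\ref{thm:main}, this proves the lower bound of Theorem~\ref{thm:grid}.

\section{Upper bound constructions}\label{sec:upper}
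\subsection{The construction for Theorem~\ref{thm:grid}}
We build a down-set by taking, in each layer, the largest initial segment that is optimal in \eqref{eq:c}. For $j\ge1$, let $y_j$ be the largest minimiser in \eqref{eq:c}, and let $Y_j$ consist of the first $y_j$ points of $G_j$. Let $Y_0=G_0$. Only finitely many $Y_j$ are non-empty, so we may work inside a single hypergrid of large dimension.

Let $j\ge1$. By Theorem~\ref{thm:CL}, every $Y\subseteq G_j$ with $|Y|\le c_j$ satisfies
\begin{equation}\label{eq:opt}
|Y|-|\partial Y|\le|Y_j|-|\partial Y_j|=c_j-c_{j-1},
\end{equation}
and the inequality is strict if $|Y|>y_j$.

\begin{lemma}\label{lem:match}
For every $j\ge1$, the set $\partial Y_j$ can be matched into $Y_j$ along cover relations.
\end{lemma}

\begin{proof}
Let $Z\subseteq\partial Y_j$, and let $Z^+$ be the set of points of $Y_j$ that cover a point of $Z$. The shadow of $Y_j\setminus Z^+$ is contained in $\partial Y_j\setminus Z$. Applying \eqref{eq:opt} to $Y_j\setminus Z^+$ gives $|Z^+|\ge|Z|$. The lemma follows from Hall's theorem.
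\end{proof}

The layers were chosen separately, so we must check that they fit together. This is a second application of Lemma~\ref{lem:three}.

\begin{lemma}\label{lem:nested}
For every $j\ge0$, we have $\partial Y_{j+1}\subseteq Y_j$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. Both sets are initial segments of $G_j$. If the statement fails, then $Y_j$ is a proper subset of $\partial Y_{j+1}$. Put
\[
C=\partial Y_{j+1}\setminus Y_j,\qquad S=\partial C\setminus\partial Y_j,
\]
and let $T$ be the set of points of $Y_{j+1}$ that cover a point of $C$.

We have $|\partial Y_{j+1}|=c_j-(c_{j+1}-y_{j+1})\le c_j$. So for each non-empty $B\subseteq C$, the strict form of \eqref{eq:opt} applies to $Y_j\cup B$ and gives $|\partial B\setminus\partial Y_j|>|B|$. Hence $C$ can be matched into $S$, and $|S|>|C|$. By Lemma~\ref{lem:match}, $C$ can also be matched into $T$.

If $u<v<w$ with $u\in S$ and $w\in T$, then $v\in\partial Y_{j+1}$. Also $v\notin Y_j$, because $u\notin\partial Y_j$. So $v\in C$. All the conditions of Lemma~\ref{lem:three} now hold, and we get $|S|=|C|$, a contradiction.
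\end{proof}

\begin{lemma}\label{lem:construct}
There is an antichain $\A\subseteq[t]^\ell$ of size $m$ such that $D(\A)$ has width $m$ and $\delta(\A)=\Delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nested}, $D=\bigcup_jY_j$ is a down-set. Let $\A_0$ be its set of maximal elements. By \eqref{eq:opt},
\[
|\A_0|=\sum_{j\ge0}\bigl(|Y_j|-|\partial Y_{j+1}|\bigr)=c_0+\sum_{j\ge1}(c_j-c_{j-1})=m.
\]
The matchings of Lemma~\ref{lem:match} split $D$ into $m$ skipless chains that end in $\A_0$, so $D$ has width $m$. Comparing \eqref{eq:f} with \eqref{eq:opt} shows that $f_j=c_j$ for all $j$, and so $\delta(\A_0)=\Delta$.

It remains to control the number of coordinates used. Let $H=[t]^\ell$ and $h=\floor{\ell(t-1)/2}$, so that $|H_h|\ge m$. If $H_h\subseteq D$, then $|H_h|=m$, and $\delta(H_h)=\delta(\A_0)$ by Lemma~\ref{lem:bottoms}. In this case we take $\A=H_h$.

Suppose instead that $H_h\not\subseteq D$. We show that $D\subseteq H$, so that we may take $\A=\A_0$. Starting from $c_h\le m\le|H_h|$, it follows from \eqref{eq:cbound} and Theorem~\ref{thm:CL} that
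\begin{equation}\label{eq:small}
c_j\le|H_j|\qquad\text{for all }j\le h.
\end{equation}
Thus $Y_j\subseteq H$ for $j\le h$. Now let $j>h$, and suppose that $Y_j\not\subseteq H$. If $j\le\ell(t-1)$, then $Y_j$ contains $H_j$. If $j>\ell(t-1)$, then $Y_j$ contains the first point of $G_j$, which lies above every point of $H$. In both cases $H_h\subseteq D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
The lower bound was proved in Section~\ref{sec:lower}. Let $n\ge2\ell$, and take $\A$ from Lemma~\ref{lem:construct}. Let $\B$ be its image under the order-reversing bijection
\[
(x_1,\dots,x_n)\mapsto(t-1-x_n,\dots,t-1-x_1).
\]
Every point of $\B$ equals $t-1$ on the first $\ell$ coordinates, and so lies above every point of $\A$. Hence $(\A,\B)$ is $m$-admissible, with $\delta(\A)=\delta^*(\B)=\Delta$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

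\subsection{Proofs of Corollaries~\ref{cor:grid} and~\ref{cor:sub}}
\begin{proof}[Proof of Corollary~\ref{cor:grid}]
For (i), the definition of $\ell$ gives $m=\Theta(t^\ell/\sqrt\ell)$, and so $\ell=(1+o(1))\log_tk$. By \eqref{eq:small},
\[
\Delta\ge(h+1)m-t^\ell=(1-o(1))\,m\ell(t-1)/2.
\]
For the reverse inequality, the antichain of Lemma~\ref{lem:construct} satisfies $\Delta\le\sum_{a\in\A}\rho(a)$. By Hoeffding's inequality, only $o(m)$ points of $[t]^\ell$ have rank greater than $\ell(t-1)/2+\ell^{2/3}$. Hence $\Delta\le(1+o(1))\,m\ell(t-1)/2$, and (i) follows from Theorem~\ref{thm:grid}.

For (ii), we first note that $\partial_j(y)\ge\min(y,j)$. Enlarging $t$ can only decrease $\partial_j(y)$, so we may check this with $t>j$. Then the first $j+1$ points of $G_j$ are $(j-i,i,0,\dots)$ for $0\le i\le j$, and the bound is clear. It now follows from \eqref{eq:c} that $c_j\ge\min(m,j+1)$, and so $\Delta\le\binom m2$. Since $t\ge m$, we may define
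\[
a_i=(i,\,m-1-i,\,0,\dots,0),\qquad b_i=(t-m+i,\,t-1-i,\,t-1,\dots,t-1)
\]
for $0\le i<m$. These form an $m$-admissible pair with $\delta(\A)=\delta^*(\B)=\binom m2$. By Theorem~\ref{thm:main} and the bound on $\Delta$, we get $\sat([t]^n,k)=m(n(t-1)+1)-m(m-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Let $h=\floor{r/2}$. Put $s_j=\gauss rj$ for $j\le h$, and $s_j=m$ for $j>h$. We check the hypothesis of Lemma~\ref{lem:shadow}. It is clear for $Y=\emptyset$. Otherwise, write $|Y|=\gauss xj\le s_j$ with $x\ge j$. Theorem~\ref{thm:CP} gives
\[
|Y|-|\partial Y|\le g(x):=\gauss xj-\gauss x{j-1}=\gauss x{j-1}\left(\frac{q^{x-j+1}-1}{q^j-1}-1\right).
\]
The function $g$ is non-positive on $[j,2j-1]$, and is non-negative and increasing on $[2j-1,\infty)$. If $j\le h$, then $x\le r$ and $2j-1\le r$, so $g(x)\le g(r)=s_j-s_{j-1}$. If $j>h$, then $2j-1\ge r$ and so $\gauss{2j-1}j\ge m$. Hence $x\le2j-1$ and $g(x)\le0$.

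Thus $\delta(\A)\le\sum_{j\le h}(m-s_j)$ for every antichain of size $m$. The same bound holds for $\delta^*$ by duality. To attain both bounds, choose subspaces $E\subseteq E'$ with $\dim E=r$ and $\dim E'=n-r$. Let $\A$ consist of the $h$-dimensional subspaces of $E$, and let $\B$ consist of the subspaces of codimension $h$ that contain $E'$. This pair is $m$-admissible and gives equality in both bounds. The result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}\label{sec:open}
Theorem~\ref{thm:main} turns the computation of $\sat(L,k)$ into a question about shadows. In the subspace lattice we used only an analogue of Lov\'asz's form of the Kruskal--Katona theorem, which is why Corollary~\ref{cor:sub} is restricted to special values of $k$.

\begin{problem}
Determine $\sat(V_n,k)$ for every $k$ and all large $n$.
\end{problem}

Young's lattice is not flexible, since a newly added box can start two different three-element intervals. We do not know whether this matters.

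\begin{problem}
Does the conclusion of Theorem~\ref{thm:cover} hold for Young's lattice?
\end{problem}

Finally, the main question for general forbidden posets remains open. The best general upper bound in the literature is polynomial \cite{BGIJ25}, and no poset is known to have a superlinear saturation number \cite{IJ26}. A natural test case is the standard example $S_r$, whose elements $a_1,\dots,a_r,b_1,\dots,b_r$ satisfy $a_i<b_j$ exactly when $i\ne j$.

For $r\ge3$, an induced $S_r$-saturated family in $2^{[n]}$ that contains all singletons must contain every set $X$ with $|X|\le r-2$. Indeed, suppose that adding $X$ creates a copy of $S_r$. If $X$ plays $b_1$, then it contains a point of $a_i\setminus b_i$ for each $i\ge2$, and these $r-1$ points are distinct. If $X$ plays $a_1$, then a singleton contained in $X\setminus b_1$ plays the same role, so the family already contains a copy. We have not been able to remove the assumption on singletons.

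\begin{problem}
Is the induced saturation number of $S_r$ in $2^{[n]}$ at most linear in $n$ for every $r$?
\end{problem}

\end{document}
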